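\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{N}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Dynamical Mahler measures and $L$-functions]{Dynamical Mahler measures of a Latt\`es map and central derivatives of $L$-functions}
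\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove analogues of the Mahler measure formulas of Smyth and Rodriguez Villegas for the Latt\`es map of the curve $y^2=x^3-x$. We express the dynamical Mahler measure of $x-ky$ as an automorphic series, and we evaluate its sum over the conjugates of any singular modulus $k$ in terms of the central derivative of a Rankin--Selberg series. As applications, we obtain an exact value for the Arakelov--Zhang pairing of two Latt\`es maps and a non-vanishing theorem for these derivatives.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}
Let $\Phi$ be a rational map of degree at least $2$ on $\mathbb{P}^1(\C)$, and let $\mu_\Phi$ be its measure of maximal entropy. The \textit{dynamical Mahler measure} of a nonzero polynomial $P\in\C[x_1,\ldots,x_n]$ is
\[
m_\Phi(P)=\int\cdots\int\log|P(x_1,\ldots,x_n)|\,d\mu_\Phi(x_1)\cdots d\mu_\Phi(x_n).
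\]
For $\Phi(x)=x^2$ this is the classical Mahler measure $m(P)$. In one variable, it was related to canonical heights by Pi\~neiro, Szpiro, and Tucker \cite{PiST}. The version in several variables was introduced, for monic $\Phi\in\Z[x]$, by Carter, Lal\'in, Manes, Miller, and Mocz \cite{CLMMM}.

Much of the interest in $m(P)$ comes from exact formulas, beginning with Smyth's identity \cite{Smyth}
\[
m(1+x+y)=\frac{3\sqrt3}{4\pi}L(\chi_{-3},2).
\]
Boyd \cite{Boyd} found many conjectural formulas for $m(x+x^{-1}+y+y^{-1}+k)$. Rodriguez Villegas \cite{RV} parametrized $k$ by a modular function, wrote this measure as an Eisenstein--Kronecker series, and obtained $L$-values at CM points.

It is natural to ask whether dynamical Mahler measures have formulas of this kind that do not come from classical ones. The difficulty of finding any exact values is stressed in \cite{CLMM,CLMMM}. The exact evaluations given there concern power maps and conjugates of Chebyshev polynomials, for which a substitution reduces $m_\Phi$ to $m$. For instance, the Chebyshev measure of $xy+k$ is $m(x+x^{-1}+y+y^{-1}+k)$. The $L$-value formulas for the closely related Arakelov--Zhang pairing in \cite{BL,PST} involve the same two families. The remaining maps that come from algebraic groups are the Latt\`es maps. For these, $m_\Phi$ is essentially the elliptic Mahler measure of Everest and N\'i Fhlath\'uin \cite{EN}, and $\mu_\Phi$ is spread over the whole sphere. Lower bounds for the pairing of two Latt\`es maps play a central role in \cite{DKY,Poineau}. To our knowledge, however, no analogue of Smyth's formula has been found for a Latt\`es map.

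In this paper we give such an analogue, together with a counterpart of the theory of Rodriguez Villegas. From now on,
\[
\Phi(x)=\frac{(x^2+1)^2}{4x(x^2-1)},\qquad
d\mu_\Phi=\frac{dA(x)}{2\varpi^2|x^3-x|},\qquad
\varpi=\int_1^\infty\frac{dx}{\sqrt{x^3-x}}=\frac{\Gamma(1/4)^2}{2\sqrt{2\pi}},
\]
where $dA$ is Lebesgue measure. Thus $\Phi$ is the duplication map on the $x$-coordinate of $y^2=x^3-x$, and $\mu_\Phi$ is the image of Haar measure. The measure $\mu_\Phi$ is invariant under $x\mapsto\pm x^{\pm1}$. Hence $m_\Phi(y)=0$ and $m_\Phi(x-ky)=m_\Phi(xy+k)$, so the polynomials $x-ky$ are the Latt\`es version of Boyd's family. Our simplest formula is the following.

\begin{theorem}\label{T:Smyth}
Let $\psi$ be the Hecke character of $\Q(i)$ that sends an odd ideal to its generator $a+bi$ with $a\equiv1\pmod4$ and $b$ even. Then
\[
m_\Phi(x^2+y^2)=\log2+\frac{2\sqrt2\,\pi}{\varpi^3}L'(\psi^3,2)=1.4360\ldots.
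\]
\end{theorem}

The general result needs some notation. Let $\HH$ be the upper half-plane, let $e(z)=e^{2\pi iz}$, and put
\[
f(\tau)=\eta(\tau)^6=\sum_{n\geq1}a(n)e(n\tau/4),\qquad f(\gamma\tau)=v(\gamma)(c\tau+d)^3f(\tau)
\]
for $\gamma=\mat abcd\in\SL_2(\Z)$. Then $v$ is a character of $\SL_2(\Z/4\Z)$ of order $4$, which we extend by zero to $M_2(\Z/4\Z)$. Let $\OO_D\subset\C$ be the quadratic order of discriminant $D<0$. For $\alpha\in\OO_D$, let $\varepsilon(\alpha)\in\{0,\pm1\}$ be the value of $\Re v$ at the matrix of multiplication by $\alpha$ on $\OO_D$. This does not depend on the basis, since conjugation by $\mat{-1}001$ changes $v$ into $\bar v$. We define
\[
L_D(s)=\sum_{0\neq\alpha\in\OO_D}\frac{\varepsilon(\alpha)\,\alpha\,a(|\alpha|^2)}{|\alpha|^{2s}},\qquad \Re(s)>\frac52.
\]
This is the Rankin--Selberg convolution of the weight $3$ newform $\eta(4\tau)^6$ with a binary theta series of weight $2$, and its central point is $s=2$. Finally, we set
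\[
J(k)=\frac{16(k^4+14k^2+1)^3}{k^2(1-k^2)^4},\qquad
W(N)=\int_N^\infty\frac{dr}{r^2(r-1)}=\log\frac{N}{N-1}-\frac1N,
\]
\[
r_D=\begin{cases}
0&\text{if } D\equiv1\ (\mathrm{mod}\ 8)\text{ or }D\equiv4\ (\mathrm{mod}\ 32),\\
12&\text{if } D\equiv5\ (\mathrm{mod}\ 8),\\
6&\text{if } D\equiv8,12\ (\mathrm{mod}\ 16),\\
4&\text{if } D\equiv20\ (\mathrm{mod}\ 32),\\
r_{D/4}/2&\text{if } D\equiv0\ (\mathrm{mod}\ 16).
\end{cases}
\]

\begin{theorem}\label{T:Main}
Let $k\in\C\setminus\{0,\pm1\}$, and choose $\tau\in\HH$ with $j(\tau)=J(k)$.
\begin{enumerate}
\item[(i)] We have
\[
m_\Phi(x-ky)=\frac16\log\left|4k(1-k^2)^2\right|-\frac1{12}\sum_\gamma\chi_{-4}(a+b+c)(a+d)\,W\!\left(\frac{|\gamma\tau-\bar\tau|^2}{4\Im(\tau)\Im(\gamma\tau)}\right),
\]
where the sum runs over all $\gamma=\mat abcd\in\Gamma(2)$ with $\gamma\not\equiv\pm I\pmod4$ and converges absolutely.
\item[(ii)] Suppose that $\tau$ is a CM point of discriminant $D$, not necessarily fundamental. Let $p$ be the monic minimal polynomial of $k$ over $\Q$, let $n=\deg p$, and let $P(x,y)=y^np(x/y)$. Then $L_D(s)$ continues meromorphically to $\C$, it vanishes at $s=2$, and
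\[
m_\Phi(P)=\frac{n\pi^2}{2\varpi^4}L_D'(2)+\frac{n(r_D-4)}{12}\log2+\frac16\log\left|p(0)p(1)^2p(-1)^2\right|.
\]
\end{enumerate}
\end{theorem}

The use of a modular parameter follows \cite{RV}. The new feature is that the distribution of $x/y$ under $\mu_\Phi\times\mu_\Phi$ is the Petersson measure of $f$. We prove this, and deduce part (i), in Section~\ref{Sec:U}. Part (ii) is proved in Section~\ref{Sec:CM} by the holomorphic projection method of Gross and Zagier \cite{GZ}, combined with the Siegel--Weil formula in the way used by Kudla, Schofer, and Bruinier and Yang (see \cite{BY}). Central derivatives of this type are known to be related to heights of algebraic cycles; see Lilienfeldt and Shnidman \cite{LS} for forms of even weight and Liu \cite{Liu} for general weights. Our series is akin to the Green's kernels of that theory, but we do not use those results.

In Section~\ref{Sec:Appl} we prove Theorem~\ref{T:Smyth} and compute the Arakelov--Zhang pairing of the Latt\`es maps of $y^2=x^3\pm x$. We also show that $L_D'(2)>0$ for every fundamental discriminant $D<-3$, and we list further examples.

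\section{The potential $U$}\label{Sec:U}
Write $\tau=\tau_1+i\tau_2$, let $\mathcal F$ be a fundamental domain for $\SL_2(\Z)$, and put
\[
\|f\|^2=\int_{\mathcal F}|f|^2\tau_2\,dA,\qquad d\nu=\frac{|f|^2\tau_2\,dA}{\|f\|^2},\qquad
U(c)=\int_{\mathcal F}\log|c-j(\tau)|\,d\nu(\tau).
\]
The measure $\nu$ on $\HH$ is $\SL_2(\Z)$-invariant. We abbreviate $m_\Phi(x-ky)$ to $\mathfrak m(k)$.

\begin{proposition}\label{P:U}
We have $24\|f\|^2=\varpi^4/\pi^4$, $\mathfrak m(1)=\log2$, and
\begin{equation}\label{E:mU}
12\,\mathfrak m(k)=U(J(k))+\log\left|\frac{k^2(1-k^2)^4}{16}\right|,\qquad k\neq0,\pm1.
\end{equation}
\end{proposition}
\begin{proof}
Let $\theta_2,\theta_3,\theta_4$ be the Jacobi theta constants with nome $e(\tau)$, and let $t(\tau)=\theta_2^2/\theta_3^2$. We use the following classical facts about Jacobi's elliptic functions. The function $t$ identifies $(\Gamma_0(4)\cap\Gamma(2))\backslash\HH$, which consists of $12$ copies of $\mathcal F$, with $\C\setminus\{0,\pm1\}$. It satisfies
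\[
J(t)=j(\tau),\qquad \frac{dt}{d\tau}=\pi i\,t\,\theta_4^4,\qquad\text{and also}\qquad \theta_2\theta_3\theta_4^4=2f.
\]
The differential $dy/\sqrt{(1-y^2)(1-t^2y^2)}$ has period lattice $2\pi\theta_3^2(\Z+\Z\tau)$.

Substituting $x=ty$, we find that the distribution of $x/y$ under $\mu_\Phi\times\mu_\Phi$ has density
\[
\frac1{4\varpi^4|t|}\int_\C\frac{dA(y)}{|(1-y^2)(1-t^2y^2)|}=\frac{\pi^2|\theta_3|^4\tau_2}{2\varpi^4|t|},
\]
since the integral is half the area of a period parallelogram. In the coordinate $\tau$, this distribution is therefore $2\pi^4\varpi^{-4}|f|^2\tau_2\,dA$. Its total mass is $1$. This gives the value of $\|f\|^2$ and shows that the distribution is $\nu/12$.

As $m_\Phi(y)=0$, the number $\mathfrak m(k)$ is the mean of $\log|k-t|$. Collecting the $12$ values of $t$ above each $j(\tau)$, we obtain
\[
12\,\mathfrak m(k)=\int_{\mathcal F}\log\left|(k^4+14k^2+1)^3-\frac{j(\tau)}{16}k^2(1-k^2)^4\right|d\nu(\tau).
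\]
Both remaining assertions follow.
\end{proof}

For $X=\mat abcd\in M_2(\R)$, define
\[
\alpha_\tau(X)=\frac{a\tau+b-\bar\tau(c\tau+d)}{2i\tau_2}=\frac{a+d}2+i\,\frac{c|\tau|^2+(d-a)\tau_1-b}{2\tau_2}.
\]
The matrices having $\binom\tau1$ as an eigenvector form a subalgebra, which we identify with $\C$ through the eigenvalue. Then $\alpha_\tau$ is the orthogonal projection onto this subalgebra for the quadratic form $\det$. In particular,
\begin{equation}\label{E:equiv}
\alpha_{g\tau}(gXg^{-1})=\alpha_\tau(X),\qquad g\in\GL_2^+(\R).
\end{equation}
For $\gamma\in\SL_2(\R)$ we have $\alpha_\tau(\gamma^{-1})=\overline{\alpha_\tau(\gamma)}$ and
\begin{equation}\label{E:abs}
|\alpha_\tau(\gamma)|^2=\frac{|\gamma\tau-\bar\tau|^2}{4\tau_2\Im(\gamma\tau)}\geq1,
\end{equation}
with equality only if $\gamma\tau=\tau$.

Let $M=M_2(\Z)$. Let $\varphi$ be the function on $M/4M$ that equals $v$ on the six elements $X\neq\pm I$ of $\SL_2(\Z/4\Z)$ with $X\equiv I\pmod2$, and vanishes elsewhere. Since $v$ equals $-1$ at $-I$, $\mat1201$, and $\mat1021$, we have
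\begin{equation}\label{E:v}
v\mat abcd=\chi_{-4}(a+b+c)\qquad\text{on }\Gamma(2).
\end{equation}
The function $\varphi$ is odd and is invariant under conjugation by $\GL_2(\Z/4\Z)$. Each element of its support has trace $2$ modulo $4$ and is its own inverse.

\begin{proposition}\label{P:series}
For every $\tau\in\HH$,
\begin{equation}\label{E:series}
U(j(\tau))=8\log2-\sum_{\gamma\in\SL_2(\Z)}\varphi(\gamma)\tr(\gamma)\,W\!\left(|\alpha_\tau(\gamma)|^2\right).
\end{equation}
\end{proposition}
\begin{proof}
Write $\alpha=\alpha_\tau(\gamma)=u+iw$ and $N=u^2+w^2$, and denote the sum by $\Sigma(\tau)$. As $\Gamma(2)$ has no elliptic elements, $N>1$ whenever $\varphi(\gamma)\neq0$. Also $|\alpha|W(N)=O(N^{-3/2})$ as $N\to\infty$, and the number of $\gamma$ with $N\leq R$ is $O(R)$. Hence $\Sigma$ converges absolutely and locally uniformly. It is $\SL_2(\Z)$-invariant by \eqref{E:equiv}.

Let $\Delta=\tau_2^2(\partial_{\tau_1}^2+\partial_{\tau_2}^2)$. The number $u=\tr(\gamma)/2$ is independent of $\tau$, and direct differentiation gives $\Delta w=2w$ and $\tau_2^2|\nabla w|^2=N-1$. Therefore
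\begin{equation}\label{E:Lap}
\Delta\big(2uW(N)\big)=2u\frac{d}{dw}\left((N-1)\frac{dW(N)}{dw}\right)=-\frac{4u(u^2-3w^2)}{N^3}=-4\Re(\alpha^{-3}).
\end{equation}
The space $S_3(\Gamma(4))$ is spanned by $f$, and the Petersson square norm of $f$ on $\Gamma(4)\backslash\HH$ is $24\|f\|^2$. The formula for the reproducing kernel \cite[\S6.3]{Miyake} thus reads
\[
\sum_{\gamma\in\Gamma(4)}(c\tau+d)^{-3}\left(\frac{\gamma\tau-\bar\tau'}{2i}\right)^{-3}=\frac{2\pi f(\tau)\overline{f(\tau')}}{24\|f\|^2}.
\]
Apply $\gamma_0\in\SL_2(\Z)$ in the variable $\tau$ and then set $\tau'=\tau$. This gives
\[
\sum_{\gamma\in\Gamma(4)\gamma_0}\alpha_\tau(\gamma)^{-3}=v(\gamma_0)\frac{\pi|f|^2\tau_2^3}{12\|f\|^2}.
\]
Summing over the six cosets and using \eqref{E:Lap}, we get $\Delta\Sigma=-2\pi|f|^2\tau_2^3/\|f\|^2$ in the sense of distributions. By the definition of $U$, the subharmonic function $U\circ j$ has the opposite Laplacian. So $U\circ j+\Sigma$ is harmonic and $\SL_2(\Z)$-invariant. By the maximum principle, it suffices to show that it tends to $8\log2$ as $\tau_2\to\infty$.

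The image of $\nu|_{\mathcal F}$ under $j$ has density $O(|c|^{-5/2}\log|c|)$ at infinity. Hence $U(c)=\log|c|+o(1)$, and $U(j(\tau))=2\pi\tau_2+o(1)$. In $\Sigma$, consider first the matrices with a given bottom row $(c,d)$, where $c\neq0$. By \eqref{E:abs},
\[
N\geq\frac{|c\tau+d|^2}4\left(1+\frac{(\Re(\gamma\tau)-\tau_1)^2}{\tau_2^2}\right),
\]
so these matrices contribute $O(\tau_2|c\tau+d|^{-3})$. The sum over all such rows is $O(1/\tau_2)$. The remaining matrices are $\pm\mat1{2l}01$ with $l$ odd, and they contribute
\[
-4\sum_{l\text{ odd}}W\!\left(1+\frac{l^2}{\tau_2^2}\right)=-8\log\cosh\frac{\pi\tau_2}2+2\pi\tau_2\tanh\frac{\pi\tau_2}2=-2\pi\tau_2+8\log2+o(1).\qedhere
\]
\end{proof}

Theorem~\ref{T:Main}(i) follows from \eqref{E:mU}, \eqref{E:abs}, \eqref{E:v}, and \eqref{E:series}.

\section{Connection with central derivatives}\label{Sec:CM}
In this section we average \eqref{E:series} over the CM points of a fixed discriminant $D$. Put $\tau_0=(D+\sqrt D)/2$ and $K=\Q(\sqrt D)$. The basis $(\tau_0,1)$ identifies $M$ with the additive endomorphisms of $\OO_D$. With respect to $Q(X)=\det(X)/4$, we then have an orthogonal decomposition
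\[
M_2(\Q)=K\oplus V,\qquad V=K\sigma,\qquad X=\alpha_{\tau_0}(X)+X^-,
\]
where $\sigma$ is complex conjugation. Here $M\cap K=\OO_D$, $M\cap V=\OO_D\sigma$, and $\det(\beta\sigma)=-\Nm(\beta)$. The lattice $\Lambda=4M$ is even of signature $(2,2)$, and its dual is $M$. We put $\Lambda_+=\Lambda\cap K$ and $\Lambda_-=\Lambda\cap V$.

Let $T=\mat1101$ and $S=\mat0{-1}10$. For an even lattice $A$ of even rank and signature $(b^+,b^-)$, with dual $A'$, the Weil representation on $\C[A'/A]$ is given by
\[
\rho_A(T)\mathfrak e_\mu=e(Q(\mu))\mathfrak e_\mu,\qquad
\rho_A(S)\mathfrak e_\mu=\frac{e((b^--b^+)/8)}{|A'/A|^{1/2}}\sum_{\mu'}e(-(\mu,\mu'))\mathfrak e_{\mu'},
\]
where $(\mu,\mu')=Q(\mu+\mu')-Q(\mu)-Q(\mu')$. We regard elements of $\C[A'/A]$ as functions on $A'/A$, with the standard Hermitian product $\langle\,,\rangle$. For $z\in\HH$, with $t=\Im(z)$, consider the Eisenstein series of weight one
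\[
E(z,s)=\sum_{\gamma\in\pm\langle T\rangle\backslash\SL_2(\Z)}\left(t^{s/2}\mathfrak e_0\right)\Big|_{1,\rho_{\Lambda_-}}\gamma=\sum_{\mu\in\Lambda_-'/\Lambda_-}E_\mu(z,s)\mathfrak e_\mu.
\]
It continues meromorphically in $s$, and away from its poles it has polynomial growth in $t$, locally uniformly in $s$. We need the following consequence of the Siegel--Weil formula.

\begin{proposition}[{\cite[\S2.2]{BY}}]\label{P:SW}
The series $E(z,s)$ is holomorphic at $s=0$ and vanishes there. If $E'$ denotes its derivative in $s$, then
\[
-2it^2\frac{\partial}{\partial\bar z}E_\mu'(z,0)=t\int\sum_{Y\in h(\mu+\Lambda_-)}e(Q(Y)\bar z)\,dh,
\]
where $dh$ is the invariant probability measure on $\SO(V)(\Q)\backslash\SO(V)(\mathbb A_f)$.
\end{proposition}

The proof of the main theorem rests on two computations at the prime $2$.

\begin{lemma}\label{L:Weil}
The representation $\rho_\Lambda$ is trivial on $\Gamma(4)$. The subspace of $\C[M/4M]$ on which it acts by the character $v$ is spanned by the functions $v$ and $\bar v$. The orthogonal projection of $\varphi$ onto this subspace is $\frac14\Re v$.
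\end{lemma}
\begin{proof}
Write matrices in columns, and consider the invertible transform
\[
\hat g(x|y')=\frac14\sum_{y\in(\Z/4\Z)^2}g(x|y)\,e\!\left(\frac{\det(y'|y)}4\right).
\]
It sends $\rho_\Lambda(T)g$ to $\hat g(x|x+y')$ and $\rho_\Lambda(S)g$ to $\hat g(y'|-x)$. Hence it turns $\rho_\Lambda(\gamma)$ into right translation by $\gamma$, which proves the first claim. It also commutes with left translation by $\SL_2(\Z/4\Z)$.

Suppose that $\hat g(Y\gamma)=v(\gamma)\hat g(Y)$ for all $Y$ and $\gamma$. If $\det Y$ is even, choose $\gamma\in\SL_2(\Z)$ so that the first column of $Y\gamma$ is even. Then $Y\gamma T^2\gamma^{-1}\equiv Y\pmod4$, and $v(T^2)=-1$ forces $\hat g(Y)=0$. So the space of such $\hat g$ has the basis $v(Y)$, $v\left(\mat{-1}001Y\right)$. Under left translation these two functions transform by $v$ and $\bar v$, respectively. The corresponding functions $g$ satisfy $\rho_\Lambda(T)g=ig$, so they are supported on $\SL_2(\Z/4\Z)$. They are therefore nonzero multiples of $v$ and $\bar v$.

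Finally, $v$ and $\bar v$ are orthogonal and have square norm $48$, and $\langle\varphi,v\rangle=\langle\varphi,\bar v\rangle=6$.
\end{proof}

\begin{lemma}\label{L:const}
The constant term in the Fourier expansion of
\[
2\sum_{\mu\in\frac12\Lambda_-/\Lambda_-}\varphi(I+\mu)E_\mu'(z,0)
\]
is $\kappa:=(4-r_D/2)\log2$.
\end{lemma}
\begin{proof}
Let $\mu\in\frac12\Lambda_-=2\OO_D\sigma$, so that $Q(\mu)\in\Z$. By Shintani's formula \cite[Prop.~1.6]{Shintani}, if $\gamma=\mat abcd$ has $c>0$, then the coefficient of $\mathfrak e_\mu$ in $\rho_{\Lambda_-}(\gamma)^{-1}\mathfrak e_0$ is
\[
\frac{C}{c}\sum_{Y\in\Lambda_-/c\Lambda_-}e\!\left(-\frac{d\,Q(\mu+Y)}c\right),
\]
where $C$ depends only on $\Lambda_-$. Summing over $d$, we find that the constant term of $E_\mu(z,s)$ is $\delta_{\mu,0}t^{s/2}+c_\mu(s)t^{-s/2}$, where
\[
c_\mu(s)=\frac{C(s)}{\zeta(s)}\sum_{c\geq1}\frac{\#\{Y\in\Lambda_-/c\Lambda_-: c\mid Q(\mu+Y)\}}{c^{1+s}}
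\]
and $C(s)$ is independent of $\mu$. This series is an Euler product whose odd factors do not depend on $\mu$.

Write $\mu=2\beta\sigma$ with $\beta\in\OO_D/2\OO_D$, and let $\xi=2^{-s}$. The factor at $2$ is
\[
Z_\beta=\sum_{l\geq0}(2\xi)^l\operatorname{Prob}\left(2^l\mid\Nm(\beta')\right),
\]
where $\beta'$ is uniformly distributed in $\beta+2(\OO_D\otimes\Z_2)$. Thus $c_\mu=c_0Z_\beta/Z_0$. Since $E(z,0)=0$, we have $c_0(0)=-1$, and $c_\mu(0)=0$ for $\mu\neq0$. As $\varphi(I)=0$, the constant term in question is
\begin{equation}\label{E:kappa}
-2\lim_{s\to0^+}\frac1{sZ_0}\sum_\beta\varphi(I+2\beta\sigma)Z_\beta.
\end{equation}

Let $Y=\mat abc{-a}\in M$. If $Y$ is scalar modulo $2$, then $\varphi(I+2Y)=0$. Otherwise $b+c\equiv1+bc\pmod2$, and \eqref{E:v} gives $\varphi(I+2Y)=-(-1)^{\det Y}$. For a nonzero class $\beta$, the matrix $\beta\sigma$ is scalar modulo $2$ exactly when $D$ is even and $\beta=1$.

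Let $u$ be the number of units of $\OO_D/2\OO_D$, and let $u'$ be the number of those for which $\beta\sigma$ is not scalar modulo $2$. Each unit has $Z_\beta=1$. Let $B(\xi)$ be the sum of $Z_\beta$ over the nonzero nonunits. Then
\[
\sum_\beta\varphi(I+2\beta\sigma)Z_\beta=u'-B(\xi),\qquad Z_0=1+2\xi+\xi^2\big(Z_0+u+B(\xi)\big),
\]
where the second identity comes from dividing $\beta'$ by $2$. We shall see that $B(\xi)$ has bounded coefficients, so these formulas hold for $\Re(s)>0$. Let $B\in[0,\infty]$ be the limit of $B(\xi)$ as $\xi\to1^-$. Since $1-\xi^2\sim2s\log2$, the number \eqref{E:kappa} equals
\[
4\log2\cdot\frac{B-u'}{3+u+B}=\left(4-\frac r2\right)\log2,\qquad\text{where}\quad r=\frac{8(3+u+u')}{3+u+B}.
\]
It remains to check that $r=r_D$.

If $D\equiv5\pmod8$, then $u=u'=3$ and $B=0$, so $r=12$. If $D\equiv1\pmod8$, then $B(\xi)=2(1+\xi)/(1-\xi)$, so $r=0$. If $D=4d$, then $u=2$ and $u'=1$. The only nonzero nonunit class consists of the elements $a+b\sqrt d$ with $b$ odd and $a\equiv d\pmod2$. Hence
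\[
B(\xi)=1+2\sum_{l\geq1}R_l(d)\xi^l,\qquad R_l(d)=\#\{a\bmod2^l:a^2\equiv d\ (\mathrm{mod}\ 2^l)\},
\]
and $r=24/(3+R(d))$ with $R(d)=\sum_{l\geq1}R_l(d)$. Now $R(d)=1$ if $d\equiv2,3\pmod4$, $R(d)=3$ if $d\equiv5\pmod8$, and $R(d)=\infty$ if $d\equiv1\pmod8$. Moreover $R(4d)=3+2R(d)$. These four facts give the remaining cases in the definition of $r_D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}(ii)]
Let $\mathcal C_D$ be a set of representatives for the $h(D)$ classes of CM points of discriminant $D$ modulo $\SL_2(\Z)$. The map $J$ sends the conjugates of $k$ onto the numbers $j(\tau)$, $\tau\in\mathcal C_D$, with fibers of equal size. Summing \eqref{E:mU} over these conjugates, we see that the desired formula is equivalent to
\begin{equation}\label{E:CM}
\frac1{h(D)}\sum_{\tau\in\mathcal C_D}U(j(\tau))=r_D\log2+\frac{6\pi^2}{\varpi^4}L_D'(2).
\end{equation}
We prove this by computing a Petersson product in two ways.

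The theta series $\Theta(z)=\sum_{\alpha\in\Lambda_+'}\alpha\,e(|\alpha|^2z/4)\mathfrak e_\alpha$ is a cusp form of weight $2$ for $\rho_{\Lambda_+}$ \cite[Thm.~4.1]{Borcherds}. We view functions on $M/4M$ as functions on the discriminant group of $\Lambda_+\oplus\Lambda_-$ by pulling back and extending by zero. This is compatible with the Weil representations \cite[\S3]{BY}. By Lemma~\ref{L:Weil}, the function
\begin{equation}\label{E:Psi}
\begin{aligned}
\Psi(z,s)&=\langle\Theta(z)\otimes E(z,s),\varphi\rangle\\
&=\sum_{X\in M/\Lambda_-}\varphi(X)\,\alpha_{\tau_0}(X)\,e\!\left(\frac{|\alpha_{\tau_0}(X)|^2z}4\right)E_{X^-}(z,s)
\end{aligned}
\end{equation}
has weight $3$ for $\Gamma(4)$. It decays exponentially at every cusp, and $\Psi(z,0)=0$. We put $G(z)=\partial_s\Psi(z,0)$ and write $(g_1,g_2)=\int_{\Gamma(4)\backslash\HH}g_1\bar g_2\,t\,dA$.

\medskip\noindent\textit{Step 1: unfolding the Eisenstein series.}
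Split $\Gamma(4)\backslash\HH$ into $24$ translates of $\mathcal F$. Averaging over these translates replaces $\varphi$ by its projection in Lemma~\ref{L:Weil}. For $\Re(s)$ large, we obtain
\begin{align*}
(\Psi(\cdot,s),f)&=6\int_{\mathcal F}\langle\Theta\otimes E(\cdot,s),\Re v\rangle\,\bar f\,t\,dA\\
&=6\int_{\langle T\rangle\backslash\HH}\ \sum_{\alpha\in\OO_D}\varepsilon(\alpha)\,\alpha\,e\!\left(\frac{|\alpha|^2z}4\right)\overline{f(z)}\,t^{1+s/2}\,dA\\
&=\frac{6\,\Gamma(2+s/2)}{\pi^{2+s/2}}\,L_D\!\left(2+\frac s2\right).
\end{align*}
This gives the continuation of $L_D$, the vanishing of $L_D(2)$, and the identity $(G,f)=3L_D'(2)/\pi^2$.

\medskip\noindent\textit{Step 2: unfolding a Poincar\'e series.}
Write $G(z)=\sum_{l\in\Z}G_l(t)e(lz/4)$, and let
\[
\mathcal P=\sum_{\gamma\in\langle T^4\rangle\backslash\Gamma(4)}e(z/4)\big|_3\gamma.
\]
Since $t^{3/2}G$ is bounded, we may unfold to get $(G,\mathcal P)=4\int_0^\infty G_1(t)e^{-\pi t}t\,dt$. In the same way, $(f,\mathcal P)=4/\pi^2$. But $\mathcal P$ is a multiple of $f$, and $(f,f)=\varpi^4/\pi^4$ by Proposition~\ref{P:U}. Therefore
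\begin{equation}\label{E:proj}
\pi^2\int_0^\infty G_1(t)e^{-\pi t}t\,dt=\frac{(G,f)}{(f,f)}=\frac{3\pi^2}{\varpi^4}L_D'(2).
\end{equation}

\medskip\noindent\textit{Step 3: the derivative of $G_1$.}
Regard $\varphi$ as a function on $M_2(\mathbb A_f)$ supported on $M_2(\widehat\Z)$, and let $\SO(V)$ act trivially on $K$. Proposition~\ref{P:SW} shows that $-2it^2\partial G/\partial\bar z$ is the mean over $h$ of $\vartheta(\tau_0,h)$, where
\[
\vartheta(\tau,h)=t\sum_{X\in M_2(\Q)}\varphi(h^{-1}X)\,\alpha_\tau(X)\,e\!\left(\frac{z\det X}4\right)e^{-\pi(|\alpha_\tau(X)|^2-\det X)t}.
\]
Conjugation by a finite idele $\lambda$ of $K$ fixes $K$ and multiplies $V$ by $\lambda/\bar\lambda$. By Hilbert's Theorem~90, every $h$ arises in this way.

Write $\lambda=gg'$ with $g\in\GL_2^+(\Q)$ and $g'\in\GL_2(\widehat\Z)$. Then $\varphi(\lambda^{-1}X\lambda)=\varphi(g^{-1}Xg)$, so \eqref{E:equiv} gives $\vartheta(\tau_0,h)=\vartheta(g^{-1}\tau_0,1)$. This depends only on the class of $\lambda$ in $\operatorname{Pic}(\OO_D)$, and $\lambda\mapsto g^{-1}\tau_0$ is the usual bijection from $\operatorname{Pic}(\OO_D)$ to the classes of CM points of discriminant $D$. Comparing the coefficients of $e(z/4)$, we get
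\begin{equation}\label{E:deriv}
t\,\frac{dG_1}{dt}=\frac1{h(D)}\sum_{\tau\in\mathcal C_D}\ \sum_{\gamma\in\SL_2(\Z)}\varphi(\gamma)\,\alpha_\tau(\gamma)\,e^{-\pi(|\alpha_\tau(\gamma)|^2-1)t}.
\end{equation}

\medskip\noindent\textit{Step 4: the limit of $G_1$.}
Write $E_\mu'(z,0)=\sum_lb_\mu(l,t)e(lz)$, with $l\in Q(\mu)+\Z$. By \eqref{E:Psi},
\[
G_1(t)=\sum_{X\in M/\Lambda_-}\varphi(X)\,\alpha\,b_{X^-}\!\left(\frac{1-|\alpha|^2}4,t\right),\qquad\alpha=\alpha_{\tau_0}(X).
\]
If $\varphi(X)\neq0$, then $\Re(\alpha)$ is an odd integer, so either $\alpha=\pm1$ or $|\alpha|>1$. The polynomial growth of $E'$ gives $b_\mu(l,t)=O(t^Ae^{2\pi lt})$ for some $A$, uniformly in $l$. Hence the terms with $|\alpha|>1$ contribute $o(1)$ as $t\to\infty$. The terms with $\alpha=1$ come from $X=I+\mu$ with $\mu\in\frac12\Lambda_-$. Those with $\alpha=-1$ contribute the same amount, because $\varphi$ is odd and $E_{-\mu}=E_\mu$. By Lemma~\ref{L:const}, $G_1(t)\to\kappa$.

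\medskip
We can now integrate \eqref{E:deriv} from $t$ to $\infty$ and insert the result in \eqref{E:proj}. For $N>1$ we have
\[
\pi^2\int_0^\infty\left(\int_1^\infty e^{-\pi(N-1)tr}\frac{dr}r\right)e^{-\pi t}t\,dt=\int_1^\infty\frac{dr}{r(1+(N-1)r)^2}=W(N).
\]
The estimate at the start of the proof of Proposition~\ref{P:series} justifies termwise integration, so
\[
\frac{3\pi^2}{\varpi^4}L_D'(2)=\kappa-\frac1{h(D)}\sum_{\tau\in\mathcal C_D}\sum_\gamma\varphi(\gamma)\,\alpha_\tau(\gamma)\,W\!\left(|\alpha_\tau(\gamma)|^2\right).
\]
Pairing $\gamma$ with $\gamma^{-1}$ replaces the factor $\alpha_\tau(\gamma)$ by $\tr(\gamma)/2$. By \eqref{E:series}, the inner sum is then $4\log2-U(j(\tau))/2$. Since $\kappa=(4-r_D/2)\log2$, this is \eqref{E:CM}.
\end{proof}

\section{Connection with Hecke $L$-functions and heights}\label{Sec:Appl}
When $D=-4$, both factors of the convolution have complex multiplication by $\Q(i)$, and $L_D(s)$ splits into Hecke $L$-functions.

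\begin{proof}[Proof of Theorem~\ref{T:Smyth}]
We have $J(i)=1728$ and $r_{-4}=6$, so Theorem~\ref{T:Main}(ii) gives
\[
m_\Phi(x^2+y^2)=\log2+\frac{\pi^2}{\varpi^4}L_{-4}'(2).
\]
By \eqref{E:v}, $\varepsilon(a+bi)=\chi_{-4}(a)$ when $b$ is even. The character $v$ takes the value $\pm i$ at multiplication by $i$, so $\varepsilon(a+bi)=0$ when $b$ is odd. Hence
\[
L_{-4}(s)=2\sum_{\mathfrak a\text{ odd}}\frac{\psi(\mathfrak a)\,a(\Nm\mathfrak a)}{(\Nm\mathfrak a)^s}.
\]
It is classical that $a(n)=\sum_{\Nm\mathfrak a=n}\psi(\mathfrak a)^2$. The Euler factor of the sum above is therefore $(1+p^{3-2s})^{-1}$ at a prime $p\equiv3\pmod4$. At a split prime $p=\mathfrak p\bar{\mathfrak p}$, with $\beta=\psi(\mathfrak p)$, it is
\[
\frac{1-p^{3-2s}}{(1-\beta^3p^{-s})(1-\bar\beta^3p^{-s})(1-\beta p^{1-s})(1-\bar\beta p^{1-s})}.
\]
It follows that
\[
L_{-4}(s)=\frac{2L(\psi^3,s)L(\psi,s-1)}{L(\chi_{-4},2s-3)}.
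\]
Now $L(\psi,s)$ is the $L$-function of $y^2=x^3+x$, and $L(\psi,1)=\sqrt2\,\varpi/4$ is a quarter of its real period \cite{BSD}. Since $L(\chi_{-4},1)=\pi/4$ and $L_{-4}(2)=0$, we conclude that $L_{-4}'(2)=2\sqrt2\,\varpi L'(\psi^3,2)/\pi$.
\end{proof}

The term $\log2$ disappears when the finite places are taken into account. Let
\[
\Phi^*(x)=i\,\Phi(x/i)=\frac{(x^2-1)^2}{4x(x^2+1)}
\]
be the Latt\`es map of $y^2=x^3+x$. The Arakelov--Zhang pairing $\langle\Phi,\Phi^*\rangle$ is the limit of the canonical height $\hat h_\Phi$ along any sequence of distinct preperiodic points of $\Phi^*$ \cite{PST}. These points are the $x$-coordinates of the torsion points of $y^2=x^3+x$.

\begin{corollary}
We have
\[
\langle\Phi,\Phi^*\rangle=\frac{\sqrt2\,\pi}{\varpi^3}L'(\psi^3,2)=0.3714\ldots.
\]
\end{corollary}
\begin{proof}
The pairing is half the sum, over all places $p$ of $\Q$, of the logarithmic energy of the difference of the two canonical measures \cite{FRL,Fili}. The canonical measure of $\Phi^*$ is the image of that of $\Phi$ under multiplication by $i$. So the contribution of $p$ is $\mathfrak m_p(i)-\mathfrak m_p(1)$, where $\mathfrak m_p(k)$ is the mean of $\log|x-ky|_p$ for the canonical measure of $\Phi$ in each variable.

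At infinity this is $\frac12m_\Phi(x^2+y^2)-\log2$. At odd primes both maps have good reduction, so it is $0$. At $p=2$, choose $r\in\C_2$ with $r^2=1+2/\sqrt3$. Then
\[
\frac{\Phi(r+2x)-r}2=\frac{x^4-(1+\sqrt3)x^2-2rx/\sqrt3}{4x^3+6rx^2+2(1+\sqrt3)x+r/\sqrt3},
\]
which reduces to a nonzero multiple of $x^4$. Thus the canonical measure is the point mass at the Berkovich point of the disc $|x-r|_2\leq|2|_2$. Consequently
\[
\mathfrak m_2(i)-\mathfrak m_2(1)=\log|1-i|_2-\log|2|_2=\tfrac12\log2,
\]
and Theorem~\ref{T:Smyth} gives the result.
\end{proof}

In the other direction, potential theory gives information about the $L$-series.

\begin{corollary}
Suppose that $D\not\equiv5\pmod8$, or that $D$ is a fundamental discriminant other than $-3$. Then $L_D'(2)>0$, so $L_D(s)$ has a simple zero at $s=2$.
\end{corollary}
\begin{proof}
The difference between $\mu_\Phi$ and its image under multiplication by $k$ has non-negative energy \cite[\S2]{FRL}. This says that $2\mathfrak m(k)\geq2\mathfrak m(1)+\log|k|$. Put $b=(k^{-1}-k)^2/16$. Then Proposition~\ref{P:U} gives
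\[
U(J(k))\geq8\log2-2\log|b|,\qquad\text{where}\quad J(k)=\frac{256(b+1)^3}{b^2}.
\]
For any $c\in\C$, the three roots of $256(b+1)^3=cb^2$ have product $-1$, so one of them satisfies $0<|b|\leq1$. For this root $|c|\leq2^{11}|b|^{-2}$, with equality only if $c=2^{11}$. Hence $U(c)\geq8\log2$ for all $c$, and $U(c)>\log|c/8|$ for $c\neq2^{11}$.

If $D\not\equiv5\pmod8$, then $r_D\leq6$, and the first bound together with \eqref{E:CM} gives the claim. If $D\equiv5\pmod8$ is fundamental, then $j(\tau)/2^{15}$ is an algebraic integer for $\tau\in\mathcal C_D$, by Berwick's congruence \cite[Cor.~2.5]{GZsing}. It is nonzero when $D\neq-3$. The second bound then shows that the left side of \eqref{E:CM} exceeds $12\log2=r_D\log2$.
\end{proof}

The exception is necessary. A primitive cube root of unity $\omega$ acts on $\OO_{-3}$ by a matrix of order $3$, on which $v$ is trivial. Replacing $\alpha$ by $\omega\alpha$ then shows that $L_{-3}(s)$ vanishes identically.

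We end with Table~\ref{Tb:1}, which lists some cases of Theorem~\ref{T:Main}(ii) of small degree. In it, $\ell_D=\pi^2L_D'(2)/\varpi^4$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
$P(x,y)$ & $J(k)$ & $D$ & $m_\Phi(P)$\\ \hline
$x^4+14x^2y^2+y^4$ & $0$ & $-3$ & $\frac{16}3\log2$\\ \hline
$x^2+y^2$ & $1728$ & $-4$ & $\log2+\ell_{-4}$\\ \hline
$x^2-3xy+4y^2$ & $-3375$ & $-7$ & $\log2+\ell_{-7}$\\ \hline
$x^2+2xy-y^2$ & $8000$ & $-8$ & $\log2+\ell_{-8}$\\ \hline
$x^4-x^2y^2+y^4$ & $54000$ & $-12$ & $2\ell_{-12}$\\ \hline
$x^2-2y^2$ & $287496$ & $-16$ & $\ell_{-16}$\\ \hline
\end{tabular}
\medskip
\caption{Values of $m_\Phi$}
\label{Tb:1}
\end{table}

\end{document}
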